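\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\newcommand{\HomeoLeb}{\Homeo^{\mathrm{Leb}}}
\newcommand{\Rrank}{\mathop{\mbox{$\R$\upshape-rank}}}
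\newcommand{\atimes}{\times_\alpha}
\newcommand{\Step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }
\newcommand{\Case}[2]{\par\medskip\noindent\emph{Case #1. #2}\ }

\begin{document}

\title[Invariant measures on circle bundles]
 {Invariant measures on circle bundles:\\
  a short proof of the Witte--Zimmer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a connected, semisimple Lie group $G$, of real rank at least
two and with no quotient isomorphic to $\PSL(2,\R)$, acts irreducibly
on a probability space $(M,\mu)$, preserving~$\mu$. Witte and Zimmer
proved that every lift of this action to a measurable circle bundle has
an invariant measure lying over~$\mu$. They also proved that the lift
is measurably isometric if $G$ has property~$(T)$ and the fiber maps
are~$C^1$. We give short proofs of both statements. The first comes
from a computation with Fourier coefficients, and the second from
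raising distribution functions to a small power.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

D.~Witte and R.~J.~Zimmer \cite{WZ} showed that when a higher-rank
simple Lie group acts on a circle bundle over a measure-preserving
base, the bundle carries an invariant measure, and the action is
measurably isometric if it is $C^1$ along the fibers. Their result,
which also covers most semisimple groups, extends a theorem of
\'E.~Ghys \cite{Ghys} about lattices acting on a single circle. This
paper gives a short proof of it.

\begin{notation}
Let $\T=\R/\Z$, with Lebesgue measure~$\lambda$. The groups of
isometries and of rotations of~$\T$ are $\Isom(\T)$ and $\Rot(\T)$.
The group $\HomeoLeb(\T)$ consists of the homeomorphisms that preserve
the measure class of~$\lambda$. A subscript~$+$ indicates that
orientation is preserved.
\end{notation}

\begin{defn}
Let $G$ be a second countable, locally compact group, and let $M$ be a
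standard Borel $G$-space with an invariant probability measure~$\mu$.
\begin{itemize}
\item A \emph{Borel cocycle} is a Borel map
$\alpha\colon G\times M\to\Homeo(\T)$ such that, for each pair
$g,h\in G$, the identity $\alpha(gh,m)=\alpha(g,hm)\,\alpha(h,m)$
holds for a.e.~$m$. After each $\alpha(g,\cdot)$ is changed on a null
set, it holds for all~$m$ \cite[Thm.~B.9]{ZimmerBook}. Such a change
affects nothing below, so we assume it has been made.
\item The \emph{skew product} $M\atimes\T$ is $M\times\T$ with the
action $g(m,t)=(gm,\alpha(g,m)t)$.
\item A cocycle $\bar\alpha$ is \emph{cohomologous} to~$\alpha$ in a
group $D\subset\Homeo(\T)$ if there is a Borel map $m\mapsto\phi_m\in D$
such that $\bar\alpha(g,m)=\phi_{gm}\,\alpha(g,m)\,\phi_m^{-1}$ for
each~$g$ and a.e.~$m$.
\item When $G$ is a connected, semisimple Lie group, an ergodic
$G$-space is \emph{irreducible} if it remains ergodic under each
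normal subgroup that is closed, connected, and noncompact.
\end{itemize}
\end{defn}

The main theorem of \cite{WZ} has a continuous part and a
differentiable part. Neither assumes that $G$ has finite center, or
that $\alpha$ is bounded, integrable, or orientation preserving.

\begin{thm}[Witte--Zimmer]\label{mainC0}
Let
\begin{itemize}
\item $G$ be a connected, semisimple, real Lie group with
$\Rrank G\ge2$, which does not map continuously onto $\PSL(2,\R)$;
\item $(M,\mu)$ be an irreducible, probability-preserving $G$-space; and
\item $\alpha\colon G\times M\to\Homeo(\T)$ be a Borel cocycle.
\end{itemize}
Then $\mu$ lifts to a $G$-invariant probability measure on $M\atimes\T$.
\end{thm}

\begin{thm}[Witte--Zimmer]\label{mainC1}
Let
\begin{itemize}
\item $G$ be a connected, semisimple, real Lie group with
$\Rrank G\ge2$ and with Kazhdan's property~$(T)$;
\item $(M,\mu)$ be an irreducible, probability-preserving $G$-space; and
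\item $\alpha\colon G\times M\to\Diff^1(\T)$ be a Borel cocycle.
\end{itemize}
Then $\mu$ has a $G$-invariant lift that is equivalent to
$\mu\times\lambda$, and $\alpha$ is cohomologous in $\HomeoLeb(\T)$ to
a cocycle into $\Isom(\T)$. If $\alpha(g,m)$ preserves orientation for
a.e.~$(g,m)$, the new cocycle can be taken into $\Rot(\T)$.
\end{thm}

\begin{rem}
The proof of Theorem~\ref{mainC0} in \cite{WZ} follows Ghys. It takes
an equivariant map from $(G/P)\times M$ to the measures on~$\T$, where
$P$ is a minimal parabolic subgroup, and treats the atomless and atomic
parts by different arguments. The atomic part requires a supply of
triply transitive subgroups. For lattices, M.~Burger and N.~Monod
\cite{BM} gave another approach, through bounded cohomology.
U.~Bader, A.~Furman, and A.~Shaker \cite{BFS} found a shorter proof of
Ghys' theorem, which extends to cocycles and to many other groups. They
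analyze boundary maps using amenability and double ergodicity, and
obtain rigidity from the fact that the Weyl group is not cyclic. As for
Theorem~\ref{mainC1}, A.~Navas \cite{Navas} obtained a reduction to
rotations for general Kazhdan groups, assuming that each
$\alpha(g,\cdot)$ is bounded in $\Diff_+^{1+\tau}(\T)$ for some
$\tau>1/2$.
\end{rem}

Our proof of Theorem~\ref{mainC0} replaces the analysis of boundary
maps by one observation (Lemma~\ref{crucial}): on an oriented bundle, a
finite set of lifts of~$\mu$ whose pointwise stabilizer is ergodic
on~$M$ can be permuted only by an abelian group. We apply this to
finitely many translates of a $P$-invariant lift, and find that the
lift is $G$-invariant. There is no distinction between atomic and
atomless measures, and no use of double ergodicity, cohomology, or the
classification of simple Lie algebras or of parabolic subgroups. The
ergodic theory reduces to Mautner's lemma.

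Several ideas here are borrowed. The use of the Weyl group is due to
\cite{BFS}, which is the closest earlier work. The plan of enlarging
the stabilizer of a $P$-invariant measure is that of \cite{NZ} and
\cite{BRHW}. Lemma~\ref{crucial} is an analogue, for measures, of a
lemma of Ghys on finite subsets of~$\T$ \cite[p.~211]{Ghys}, and pairs
of measures equivariant under one factor of a product appear in
\cite[\S3]{Navas}. Our proof of the lemma adapts the classical argument
that an ergodic system has simple eigenvalues.

To pass to Theorem~\ref{mainC1}, Witte and Zimmer prove a cocycle
version of Thurston's stability theorem \cite{Thurston}. We keep their
strategy of applying property~$(T)$ to $L^2(M\times\T)$ and considering
an invariant vector of maximal support. They first trivialize the
derivative along an invariant section, and then make two nested
quantitative applications of property~$(T)$. We instead give one
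formula for almost invariant vectors on \emph{any} invariant set of
positive measure, and apply the definition of property~$(T)$ once. The
formula is a measure-theoretic relative of the Muller--Tsuboi trick of
flattening a diffeomorphism at a fixed point by a singular change of
coordinate (see \cite{Tsuboi}). Almost invariant vectors are also
obtained by averaging a local model against an invariant measure in the
recent work \cite{LM}, on smooth actions in higher dimensions.

Section~\ref{prelims} collects standard facts. The lemma on finite sets
of measures is in Section~\ref{crucial-sect}, and
Theorems~\ref{mainC0} and~\ref{mainC1} are proved in
Sections~\ref{C0-sect} and~\ref{C1-sect}. Section~\ref{other} records
two variants. No result of \cite{WZ} or of the other papers just
discussed is used in the proofs.

\section{Preliminaries}\label{prelims}

\subsection{Probability measures}

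\begin{notation}
For $s,t\in\T$, let $[s,t)$ be the positively oriented, half-open arc
from $s$ to~$t$; it is empty when $s=t$. The norm of a signed measure
is its total variation. Let $\cP$ be the set of probability measures on
$M\times\T$ that project to~$\mu$. Each $\nu\in\cP$ disintegrates into
probability measures $\nu_m$ on~$\T$, and $G$ acts on~$\cP$ by
\[
 (g\nu)_{gm}=\alpha(g,m)_*\nu_m \qquad\text{for a.e.~$m$.}
\]
\end{notation}

\begin{lem}\label{amenable}
Stabilizers of points of~$\cP$ are closed, and every closed, amenable
subgroup of~$G$ fixes a point of~$\cP$.
\end{lem}

\begin{proof}
The set $\cP$ is a nonempty, convex, weak* closed subset of the unit
ball in the dual of the separable Banach space $L^1(M;C(\T))$
(cf.~\cite[\S4.3]{ZimmerBook}). The action of~$G$ on this Banach space
is by linear isometries. It is Borel, by Fubini's Theorem, and hence
strongly continuous, since Borel homomorphisms between Polish groups
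are continuous. Thus $G$ acts continuously and affinely on the compact,
convex set~$\cP$.
\end{proof}

\subsection{Lie theory}\label{Lie}

Let $G$ be a connected, semisimple, real Lie group. Fix a maximal split
torus~$A$ and an ordering of its roots. Write $\Lie g_\beta$ for the
root spaces, and let
\[
 P=C_G(A)\,\exp\Bigl(\bigoplus\nolimits_{\beta>0}\Lie g_\beta\Bigr).
\]
The following facts come from \cite[Chaps.~VI and~VII]{Knapp}, applied
to $\Ad G$.
\begin{itemize}
\item $P$ is closed. It is amenable, because $\Ad P$ has a cocompact,
solvable, normal subgroup and the kernel of $\Ad$ is abelian.
\item The Weyl group $N_G(A)/C_G(A)$ is finite, and contains the
reflection $s_\beta$ in each root~$\beta$.
\item The simple factors $G_i$ of~$G$ are closed, commute with one
another, and generate~$G$. The compact ones lie in~$P$.
\item If $G_i$ is noncompact, its roots form an irreducible root system
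whose rank is the dimension of $A_i=\exp(\Lie a\cap\Lie g_i)$, and the
corresponding sets $\exp\Lie g_\beta$ generate~$G_i$.
\end{itemize}

\begin{lem}\label{finite}
If $G_i$ is noncompact and $\Lie g_i\not\cong\Lie{sl}(2,\R)$, then
$G_i$ has a finite subgroup~$F$ such that $[F,F]$ is not central
in~$G_i$.
\end{lem}

\begin{proof}
In a Cartan decomposition $\Lie g_i=\Lie k\oplus\Lie s$, the algebra
$\Lie k$ acts faithfully and irreducibly on~$\Lie s$ by skew-symmetric
maps \cite[\S VIII.5]{Helgason}. If $\Lie k$ were abelian, we would
have $\dim\Lie s\le2$ and $\dim\Lie k\le1$, so
$\Lie g_i\cong\Lie{sl}(2,\R)$. Hence $[\Lie k,\Lie k]$ is a nonzero,
compact, semisimple algebra, so it contains $\Lie{su}(2)$. This
inclusion integrates to a homomorphism $\SU(2)\to G_i$. Take a
nonabelian, finite subgroup of $\SO(3)=\Ad\SU(2)$, lift it to $\SU(2)$,
and let $F$ be the image in~$G_i$. Then $[F,F]$ acts nontrivially on
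$\Lie{su}(2)\subset\Lie g_i$.
\end{proof}

\subsection{Ergodic actions}

We call a subgroup $H\subset G$ \emph{ergodic} if every Borel subset
of~$M$ that is preserved, modulo null sets, by each element of~$H$ is
null or conull. In the next two lemmas, $G$ and~$M$ are as in
Theorem~\ref{mainC0}.

\begin{lem}[Mautner]\label{Mautner}
If $G_i$ is noncompact, then $A_i$ is ergodic.
\end{lem}

\begin{proof}
Let $f\in L^2(M)$ be $A_i$-invariant. Given a root $\beta$ of~$G_i$ and
$u\in\exp\Lie g_\beta$, choose $a_n\in A_i$ with $a_nua_n^{-1}\to e$.
Then $\|uf-f\|=\|a_nua_n^{-1}f-f\|\to0$. So $f$ is $G_i$-invariant, and
irreducibility makes it constant.
\end{proof}

\begin{lem}\label{orient}
To find a $G$-invariant element of~$\cP$, or one that is equivalent to
$\mu\times\lambda$, it suffices to treat orientation-preserving
cocycles. The reduction preserves differentiability.
\end{lem}

\begin{proof}
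As in \cite[\S4]{WZ}, we pass to the orientation cover. Give
$\widetilde M=M\times\{\pm1\}$ the product of~$\mu$ with the uniform
measure. Let $g(m,o)=(gm,o')$, where $o'=o$ if $\alpha(g,m)$ preserves
orientation and $o'=-o$ otherwise. The formula
\[
 \tilde\alpha\bigl(g,(m,o)\bigr)(t)=o'\cdot\alpha(g,m)(ot)
\]
defines an orientation-preserving cocycle, which is $C^1$ if $\alpha$
is. The map $p(m,o,t)=(m,ot)$ between the skew products is equivariant.

Let $N$ be a closed, connected, noncompact, normal subgroup of~$G$. By
the ergodicity of $N$ on~$M$, an $N$-invariant subset of~$\widetilde M$
meets almost every fiber in the same number of points, so its measure
is $0$, $1/2$, or~$1$. Hence there are at most four such sets, modulo
null sets. The connected group $G$ permutes their indicator functions
continuously in $L^2(\widetilde M)$, so it fixes each of them. Thus
$G$ has one or two ergodic components on~$\widetilde M$, and each is
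irreducible.

Let $(M',\mu')$ be one of these components, with normalized measure.
Then $p$ takes invariant lifts of~$\mu'$ to invariant lifts of~$\mu$,
and takes $\mu'\times\lambda$ to $\mu\times\lambda$.
\end{proof}

\subsection{Kazhdan's property $(T)$}

\begin{defn}
A locally compact group $G$ has \emph{property~$(T)$} if a continuous
unitary representation~$\rho$ of~$G$ has a nonzero invariant vector
whenever it has almost invariant vectors, that is, unit vectors $\xi$
for which $\|\rho(g)\xi-\xi\|$ is arbitrarily small, uniformly on any
given compact set.
\end{defn}

Property~$(T)$ passes to quotients, and $\PSL(2,\R)$ does not have it
\cite[Chap.~1]{BHV}. For a sequence of vectors, the uniformity in the
definition is automatic:

\begin{lem}\label{pointwise}
If $\xi_n$ are unit vectors and $d_n(g)=\|\rho(g)\xi_n-\xi_n\|$ tends
to~$0$ for each $g\in G$, then $d_n\to0$ uniformly on every compact
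set~$C$.
\end{lem}

\begin{proof}
Integrate the inequality $d_n(g)\le d_n(gu)+d_n(u)$ over $u$ in a
compact neighborhood $U$ of~$e$, using left Haar measure. This gives
$|U|\sup_C d_n\le\int_{CU}d_n+\int_U d_n$. The right side tends to~$0$
by bounded convergence.
\end{proof}

\section{A lemma on finite sets of measures}\label{crucial-sect}

The distribution function of an invariant measure is a coordinate in
which the fiber maps become rotations. Rotations multiply Fourier
coefficients by scalars, and scalars commute. The following lemma is
what results.

\begin{lem}\label{crucial}
Let
\begin{itemize}
\item $\alpha\colon G\times M\to\Homeo_+(\T)$ be a Borel cocycle;
\item $\Omega$ be a nonempty, finite subset of~$\cP$; and
\item $S=\{\,g\in G\mid g\Omega=\Omega\,\}$.
\end{itemize}
If some ergodic subgroup~$H$ fixes every element of~$\Omega$, then so
does $[S,S]$.
\end{lem}

\begin{proof}
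Let $\eta_m$ be the average of the measures $\omega_m$, for
$\omega\in\Omega$, and define
\[
 z_m(t)=\exp\bigl(2\pi i\,\eta_m([0,t))\bigr),
 \qquad\text{so that}\qquad
 \frac{z_m(t)}{z_m(s)}=\exp\bigl(2\pi i\,\eta_m([s,t))\bigr).
\]
Fix $g\in S$. For a.e.~$m$, the homeomorphism $h=\alpha(g,m)$ takes
$\eta_m$ to~$\eta_{gm}$, and it takes $[0,t)$ to $[h(0),h(t))$.
Therefore
\begin{equation}\label{rotation}
 z_{gm}\bigl(h(t)\bigr)=c(g,m)\,z_m(t)\quad\text{for all $t$},
 \qquad\text{where } c(g,m)=z_{gm}\bigl(h(0)\bigr).
\end{equation}

\Step{1}{For $g\in[S,S]$, $\omega\in\Omega$, and a.e.~$m$, the measures
$\omega_m$ and $(g\omega)_m$ have the same image under~$z_m$.}
Fix $k\in\Z$, and define a vector $v(m)\in\C^\Omega$ by
\[
 v(m)(\omega)=\int_\T z_m(t)^k\,d\omega_m(t).
\]
Let $\pi$ be the permutation representation of~$S$ on~$\C^\Omega$. For
$g\in S$, equation~\eqref{rotation} gives
$v(gm)(g\omega)=c(g,m)^k\,v(m)(\omega)$; that is,
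\[
 v(gm)=c(g,m)^k\,\pi(g)\,v(m)\qquad\text{for a.e.~$m$.}
\]
Since $\pi$ is trivial on~$H$, the subspace $\C v(m)$ is an
$H$-invariant Borel function of~$m$. By ergodicity, it is a.e.\ equal
to a fixed subspace~$L$. The same equation now shows that $\pi(g)L=L$
for every $g\in S$. Since $\dim L\le1$, the group $[S,S]$ acts
trivially on~$L$. Hence $v(m)(g\omega)=v(m)(\omega)$ for $g\in[S,S]$
and a.e.~$m$. As $k$ was arbitrary, the two image measures have the
same Fourier coefficients, so they are equal.

\Step{2}{A measure that is absolutely continuous with respect
to~$\eta_m$ is determined by its image under~$z_m$.}
Let $Z$ be the union of all the $\eta_m$-null arcs $[s,t)$. The union
of the interiors of these arcs is an open null set. The remaining
points of~$Z$ are endpoints of its components, so they are countable in
number, and they are not atoms. Thus $Z$ is a Borel null set.

If $s\ne t$ and $z_m(s)=z_m(t)$, then $\eta_m([s,t))$ is $0$ or~$1$.
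So one of the complementary arcs $[s,t)$ and $[t,s)$ is null, and $s$
or~$t$ lies in~$Z$. Hence $z_m$ is injective on $\T\setminus Z$. This
proves Step~2, because an injective Borel map between standard Borel
spaces is a Borel isomorphism onto its image.

\medskip
Both $\omega_m$ and $(g\omega)_m$ are bounded by $|\Omega|\,\eta_m$, so
the two steps give $g\omega=\omega$ for all $g\in[S,S]$.
\end{proof}

\section{Proof of Theorem~\ref{mainC0}}\label{C0-sect}

By Lemma~\ref{orient}, we may assume that $\alpha$ preserves
orientation. By Lemma~\ref{amenable}, the group $P$ fixes a point
of~$\cP$. So it suffices to prove the following.

\begin{thm}\label{PimpliesG}
Let $G$ and~$M$ be as in Theorem~\ref{mainC0}, and let
$\alpha\colon G\times M\to\Homeo_+(\T)$ be a Borel cocycle. Then every
$P$-invariant $\nu\in\cP$ is $G$-invariant.
\end{thm}

\begin{proof}
The compact factors of~$G$ lie in~$P$, so we need only show that each
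noncompact simple factor~$G_i$ fixes~$\nu$.

\Case{1}{Assume $\Rrank G_i\ge2$.}
Let $N=N_G(A)$. The orbit $\Omega=N\nu$ is finite, because $C_G(A)$
fixes~$\nu$ and has finite index in~$N$. The group $A$ is normal in~$N$,
so it fixes every element of~$\Omega$, and it is ergodic
(see~\ref{Mautner}). By Lemma~\ref{crucial}, $[N,N]$ fixes~$\nu$.

Let $\beta$ be any root of~$G_i$. The root system is irreducible and
has rank at least two, so there is a root $\gamma$ that is neither
proportional nor orthogonal to~$\beta$. The commutator
$w=(s_\beta s_\gamma)^2$ rotates the plane spanned by $\beta$
and~$\gamma$ through four times the angle between them, so it fixes no
nonzero vector of that plane. The roots in the finite orbit
$\{w^j\beta\}$ therefore add up to~$0$, so some $w^j\beta$ is positive.
If $n\in[N,N]$ represents~$w^j$, then
\[
 n\,(\exp\Lie g_\beta)\,n^{-1}=\exp\Lie g_{w^j\beta}\subset P .
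\]
Since $n$ and~$P$ fix~$\nu$, so does $\exp\Lie g_\beta$. These sets
generate~$G_i$.

\Case{2}{Assume $\Rrank G_i=1$.}
Since $\Rrank G\ge2$, there is another noncompact simple factor~$G_j$.
Let $\cP'$ be the set of $A_j$-invariant elements of~$\cP$, so
$\nu\in\cP'$. Since $G_i$ commutes with~$A_j$, it acts on~$\cP'$, and
the kernel $Q$ of this action is a closed, normal subgroup of~$G_i$.

We have $\Lie g_i\not\cong\Lie{sl}(2,\R)$, for otherwise the adjoint
action on~$\Lie g_i$ would map $G$ onto $\PSL(2,\R)$. Let $F\subset G_i$
be the finite group of Lemma~\ref{finite}. For each $\omega\in\cP'$,
apply Lemma~\ref{crucial} with $\Omega=F\omega$ and $H=A_j$. This shows
that $[F,F]\subset Q$, so $Q$ is not central. A proper, closed, normal
subgroup of~$G_i$ is discrete, and hence central. Therefore $Q=G_i$.
\end{proof}

\section{The stability theorem}\label{C1-sect}

For Kazhdan groups, any invariant measure on a $C^1$ bundle can be
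replaced by one in the Lebesgue class.

\begin{thm}\label{stability}
Let
\begin{itemize}
\item $G$ be a second countable, locally compact group with
property~$(T)$;
\item $(M,\mu)$ be an ergodic, probability-preserving $G$-space; and
\item $\alpha\colon G\times M\to\Diff^1_+(\T)$ be a Borel cocycle.
\end{itemize}
If $G$ fixes some $\sigma\in\cP$, then it fixes some $\nu\in\cP$ that
is equivalent to $\mu\times\lambda$.
\end{thm}

We first deduce Theorem~\ref{mainC1}.

\begin{proof}[Proof of Theorem~\ref{mainC1}]
Property~$(T)$ prevents $G$ from mapping onto $\PSL(2,\R)$. So
Lemma~\ref{orient}, Theorem~\ref{mainC0}, and Theorem~\ref{stability}
provide an invariant $\nu\in\cP$ that is equivalent to
$\mu\times\lambda$. We may assume every $\nu_m$ is equivalent
to~$\lambda$. Then
\[
 \phi_m(t)=\nu_m([0,t)) \pmod 1
\]
defines a Borel family of orientation-preserving elements of
$\HomeoLeb(\T)$, with $(\phi_m)_*\nu_m=\lambda$. For each $g$ and
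a.e.~$m$, the homeomorphism $\phi_{gm}\,\alpha(g,m)\,\phi_m^{-1}$
preserves~$\lambda$, so it is an isometry. It is a rotation if
$\alpha(g,m)$ preserves orientation.

Finally, suppose $\alpha(g,m)$ preserves orientation for a.e.~$(g,m)$.
The set of $g$ for which $\alpha(g,\cdot)$ preserves orientation a.e.\
is then conull and closed under multiplication, so it is all of~$G$.
\end{proof}

The almost invariant vectors for Theorem~\ref{stability} come from the
following operation. Its point is that raising a distribution function
to the power~$\epsilon$ turns a constant factor $c$ into $c^\epsilon$,
which is close to~$1$.

\begin{defn}
Let $\kappa$ be an atomless probability measure on~$\T$, let $s\in\T$,
and let $0<\epsilon<1$. Define a probability measure
$\kappa^{s,\epsilon}$ on~$\T$ by
\[
 \kappa^{s,\epsilon}\bigl([s,t)\bigr)=\kappa\bigl([s,t)\bigr)^\epsilon
 \qquad\text{for all $t$.}
\]
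Since $t\mapsto\kappa([s,t))$ takes $\kappa$ to Lebesgue measure on
$[0,1]$, we have
\begin{equation}\label{density}
 d\kappa^{s,\epsilon}(t)
 =\epsilon\,\kappa\bigl([s,t)\bigr)^{\epsilon-1}\,d\kappa(t).
\end{equation}
It is also immediate from the definition that
\begin{equation}\label{natural}
 h_*(\kappa^{s,\epsilon})=(h_*\kappa)^{h(s),\epsilon}
 \qquad\text{for } h\in\Homeo_+(\T).
\end{equation}
\end{defn}

\begin{lem}\label{power}
Let $\kappa$ and $\bar\kappa$ be atomless probability measures on~$\T$,
such that $d\bar\kappa=J\,d\kappa$ for a positive, continuous
function~$J$. Then, for every $s\in\T$,
\[
 \lim_{\epsilon\to0}\,
 \|\bar\kappa^{s,\epsilon}-\kappa^{s,\epsilon}\|=0 .
\]
\end{lem}

\begin{proof}
Identify $\T$ with $[0,1)$, so that $s=0$. Let $x(t)=\kappa([0,t))$ and
$y(t)=\bar\kappa([0,t))$, and let $t_0$ be the largest zero of~$x$. All
the measures involved are carried by $(t_0,1)$. By~\eqref{density}, the
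density of $\bar\kappa^{0,\epsilon}$ with respect to
$\kappa^{0,\epsilon}$ is
\[
 R_\epsilon(t)=J(t)\,\bigl(y(t)/x(t)\bigr)^{\epsilon-1}.
\]
The ratio $y(t)/x(t)$ is the $\kappa$-average of $J$ over $[t_0,t)$. It
lies between $\min J$ and $\max J$, and tends to $J(t_0)$ as
$t\downarrow t_0$. Hence $R_\epsilon(t)$ is bounded independently of
$t$ and~$\epsilon$, and tends to~$1$ as $(t,\epsilon)\to(t_0,0)$. For
each small $\delta>0$, the $\kappa^{0,\epsilon}$-measure of
$(t_0,t_0+\delta)$ is $x(t_0+\delta)^\epsilon$, which tends to~$1$ as
$\epsilon\to0$. Therefore $\int|R_\epsilon-1|\,d\kappa^{0,\epsilon}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
The measure $\mu\times\lambda$ is quasi-invariant, so $G$ has the usual
continuous unitary representation on $L^2(M\times\T)$:
\[
 \bigl(\rho(g^{-1})\xi\bigr)(m,t)
 =\xi\bigl(gm,\alpha(g,m)t\bigr)\,\bigl(\alpha(g,m)'(t)\bigr)^{1/2}.
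\]
If $\varphi_n$ are invariant vectors of norm at most~$1$, then
$\sum 2^{-n}|\varphi_n|$ is invariant. So there is an invariant
vector~$\varphi$, possibly~$0$, whose zero set~$X$ has least possible
measure, and then every invariant vector vanishes a.e.\ on~$X$. The set
$X$ is $G$-invariant, modulo null sets.

If $X$ is null, let $\nu$ be the normalization of
$|\varphi|^2(\mu\times\lambda)$. It is invariant and equivalent to
$\mu\times\lambda$. Its projection to~$M$ is invariant and equivalent
to~$\mu$, so it equals~$\mu$, by ergodicity. This is the desired
measure.

Suppose, then, that $X$ is not null. By ergodicity, the fiber $X_m$ has
positive Lebesgue measure for a.e.~$m$. Let $\kappa_m$ be the
normalized restriction of $\lambda$ to~$X_m$, and define
$\nu^\epsilon\in\cP$ by
\[
 \nu^\epsilon_m=\int_\T\kappa_m^{s,\epsilon}\,d\sigma_m(s).
\]
By~\eqref{density}, $\nu^\epsilon$ has a density $f_\epsilon$ with
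respect to $\mu\times\lambda$, and $f_\epsilon=0$ outside~$X$.

Fix $g\in G$, and write $h=\alpha(g,m)$ and
$\bar\kappa_m=(h^{-1})_*\kappa_{gm}$. For a.e.~$m$, the diffeomorphism
$h$ takes $X_m$ to $X_{gm}$, modulo null sets, so
\[
 d\bar\kappa_m=\frac{\lambda(X_m)}{\lambda(X_{gm})}\,h'\,d\kappa_m .
\]
This density is positive and continuous, so Lemma~\ref{power} applies
to $\kappa_m$ and~$\bar\kappa_m$. From $\sigma_{gm}=h_*\sigma_m$
and~\eqref{natural}, we get
\[
 (g^{-1}\nu^\epsilon)_m
 =\int_\T(h^{-1})_*\bigl(\kappa_{gm}^{h(s),\epsilon}\bigr)\,d\sigma_m(s)
 =\int_\T\bar\kappa_m^{s,\epsilon}\,d\sigma_m(s).
\]
Let $\xi_\epsilon=\sqrt{f_\epsilon}$, a unit vector in $L^2(X)$. Since
$|\sqrt a-\sqrt b|^2\le|a-b|$, we have
\[
 \|\rho(g^{-1})\xi_\epsilon-\xi_\epsilon\|^2
 \le\|g^{-1}\nu^\epsilon-\nu^\epsilon\|
 \le\int_{M\times\T}
 \|\bar\kappa_m^{s,\epsilon}-\kappa_m^{s,\epsilon}\|\,d\sigma(m,s).
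\]
The last integrand is at most~$2$, and tends to~$0$ a.e.\ as
$\epsilon\to0$. So the left side tends to~$0$ for each~$g$. By
Lemma~\ref{pointwise}, applied to the sequence $\xi_{1/n}$, the
subrepresentation $L^2(X)$ has almost invariant vectors. By
property~$(T)$, it has a nonzero invariant vector. This is impossible,
since every invariant vector vanishes on~$X$.
\end{proof}

\section{Other versions}\label{other}

The proof of Theorem~\ref{PimpliesG} treats the simple factors one at a
time, so it gives information even when $\PSL(2,\R)$ is a quotient
of~$G$. For a description of the cocycles in that case, see \cite{BFS}.

\begin{cor}
In Theorem~\ref{PimpliesG}, omit the hypothesis about $\PSL(2,\R)$.
Then every $P$-invariant element of~$\cP$ is invariant under each
simple factor of~$G$ that is not locally isomorphic to $\SL(2,\R)$.
\end{cor}

Theorem~\ref{stability} also contains the cocycle form of Thurston's
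theorem from \cite[\S5]{WZ}, for an ergodic base.

\begin{cor}
Let $G$, $M$, and~$\alpha$ be as in Theorem~\ref{stability}. Suppose
$f\colon M\to\T$ is a Borel map with $f(gm)=\alpha(g,m)f(m)$, for
each~$g$ and a.e.~$m$. Then $\alpha$ is cohomologous in $\HomeoLeb(\T)$
to the trivial cocycle.
\end{cor}

\begin{proof}
Apply Theorem~\ref{stability} with $\sigma_m$ the point mass at~$f(m)$,
and let $\phi_m(t)=\nu_m([f(m),t))$. For each $g$ and a.e.~$m$, the map
$\phi_{gm}\,\alpha(g,m)\,\phi_m^{-1}$ is a rotation that fixes~$0$.
\end{proof}

\end{document}
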